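\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Finite deficiency indices on locally finite graphs]
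{Which locally finite graphs carry Schr\"odinger operators with finite
deficiency indices?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{adjacency matrix, deficiency indices, discrete Schr\"odinger
operators, locally finite graphs, trees, Lipschitz algebra, Carleman condition}

\begin{document}
\begin{abstract}
Gol\'enia and Schumacher proved that a discrete Schr\"odinger operator on a
tree with bounded weights has deficiency index zero or infinity. We extend
this alternative to all locally finite weighted graphs that satisfy a
completeness condition, and to matrix-valued operators. In this form the
condition is also necessary: when it fails, there is a scalar operator of index
one on the graph in which each vertex is replaced by twenty copies, with
suitably lowered weights. For graphs of finite tree-width no copies are needed.
For a tree with arbitrary fixed weights, we find all the finite values taken by
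the index as the potential varies. We also show that every positive integer is
the index of the adjacency matrix of a simple planar graph.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A discrete Schr\"odinger operator on an infinite graph may need boundary
conditions at infinity in order to generate a unitary dynamics. Its deficiency
indices count these conditions. On some graphs one needs either none or
infinitely many, whatever the potential is. The aim of this paper is to
identify the geometric reason.

We first fix the setting. A \emph{graph} is a pair $G=(E,V)$, where $V$ is
countable and the \emph{weight} $E:V\times V\to[0,\infty)$ is symmetric and
zero on the diagonal. The edges are the pairs with $E(x,y)>0$. We always assume
that each vertex lies on finitely many edges. The graph is \emph{simple} if $E$
only takes the values $0$ and $1$. A \emph{ray} is a one-sided infinite path
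without repeated vertices. On the space $\Cc_c(V)$ of finitely supported
functions, set
\[
 (\Ac_Gf)(x):=\sum_yE(x,y)f(y),\qquad
 (\Delta_Gf)(x):=\sum_yE(x,y)\bigl(f(x)-f(y)\bigr).
\]
Given a \emph{potential} $\Vc:V\to\R$, we write $\Ac_G+\Vc$ and $\Delta_G+\Vc$
for the closures in $\ell^2(V)$. The \emph{deficiency indices} of a closed
symmetric operator $H$ are $\eta_\pm(H):=\dim\ker(H^*\mp\rmi)$. They agree for
real matrices, and we then write $\eta(H)$. The main theorem of Gol\'enia and
Schumacher \cite[Theorem 1.1]{GS} says that
\begin{equation}\label{e:alt}
 \eta(\Ac_G+\Vc),\ \eta(\Delta_G+\Vc)\in\{0,\infty\}
 \quad\text{for all potentials }\Vc,
\end{equation}
provided that $G$ is a tree and $E$ is bounded. The two assertions in
\eqref{e:alt} are equivalent, since $\Ac_G+\Delta_G$ is a potential. Both
values occur, see \cite{MO,Mu,GS}.

In \cite{GS}, the result is extended to some recursively defined graphs, and it
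is conjectured that $\eta(\Ac_G)\in\{0,\infty\}$ for all simple graphs. The
same authors disproved this in \cite{GS2} by means of antitrees. For unbounded
weights, Kazun and Szwarc \cite{KS} studied homogeneous trees. Szwarc \cite{Sz}
showed, for trees with one end, that the index is at most one and that
Carleman's test applies. Metric completeness and ends have also been related to
the self-adjoint extensions of Laplacians, see \cite{CTT,HKMW,KMN}. We know of
no earlier description of the graphs on which an alternative like \eqref{e:alt}
holds.

Our condition uses a variant of Connes' commutator seminorm, see \cite{Da} for
the latter on graphs. For $\varphi:V\to\R$, let $L(\varphi)\in[0,\infty]$ be
the norm of the matrix $E(x,y)|\varphi(x)-\varphi(y)|$, that is,
\[
 L(\varphi):=\sup\Bigl\{\sum_{x,y}E(x,y)|\varphi(x)-\varphi(y)|\,r(x)r(y)
 \Bigm| 0\le r\in\Cc_c(V),\ \norm r\le1\Bigr\}.
\]
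Set $\Bc:=\{\varphi:V\to[-1,1]\mid L(\varphi)\le1\}$. For finitely supported
probability measures $\mu,\nu$ on $V$, set
\[
 \dd(\mu,\nu):=\sup_{\varphi\in\Bc}\sum_{x,y}\mu(x)\nu(y)
 |\varphi(x)-\varphi(y)|.
\]
This quantity satisfies the triangle inequality. It is a metric on Dirac
masses, with $\dd(\delta_x,\delta_y)\le1/E(x,y)$.

\begin{definition}
The graph $G$ is \emph{$L$-complete} if there is no sequence $(\mu_n)$ of
finitely supported probability measures such that
\begin{equation}\label{e:cauchy}
 \lim_{n,m\to\infty}\dd(\mu_n,\mu_m)=0\quad\text{and}\quad
 \lim_{n\to\infty}\mu_n(x)=0\text{ for all }x\in V.
\end{equation}
\end{definition}

For instance, in an antitree each vertex of a sphere of size $s_n$ is joined to
each vertex of the next sphere. The uniform measures on the spheres satisfy
$\dd(\mu_n,\mu_{n+1})\le(s_ns_{n+1})^{-1/2}$. Hence the counterexamples of
\cite{GS2}, where $s_n=\lfloor n^\alpha\rfloor$ and $\alpha>1$, are not
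$L$-complete.

We say that $G'=(E',V')$ is \emph{dominated} by $G$ if $V'\subseteq V$ and
$E'\le E$. The graph $G^{(k)}$ has vertex set $V\times\{0,\dots,k-1\}$ and
weight $E(x,y)$ between $(x,i)$ and $(y,j)$. Finally, a \emph{block
Schr\"odinger operator} on $G$ is the closure, from finitely supported vectors,
of a Hermitian block matrix $H$ on $\bigoplus_{x\in V}\C^{k_x}$, $k_x<\infty$,
such that $\norm{H(x,y)}\le c\,E(x,y)$ for some constant $c$ and all $x\ne y$.
The diagonal blocks are arbitrary, and magnetic fields are included. Here is
the main result.

\begin{theorem}\label{t:main}
For a locally finite weighted graph $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is $L$-complete.
\item $\eta_+(H)+\eta_-(H)\in\{0,\infty\}$ for every block Schr\"odinger
 operator $H$ on $G$.
\item For every $k$, every graph dominated by $G^{(k)}$ satisfies
 \eqref{e:alt}.
\item $\eta(\Ac_{G'}+\Vc)\ne1$ for every graph $G'$ dominated by $G^{(20)}$
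 and every potential $\Vc$.
\end{enumerate}
In particular, every $L$-complete graph satisfies \eqref{e:alt}.
\end{theorem}

If $G$ is not $L$-complete, direct sums then give each index $n\ge1$ on a graph
dominated by $G^{(20n)}$. For a large class of graphs, neither copies nor
potentials are needed. Call $G$ \emph{thin} if each ray admits an integer $k$
with this property: for every finite $K\subseteq V$, a tail of the ray lies in
a set $C\subseteq V\setminus K$ that has at most $k$ neighbors outside $C$.
Trees are thin. By theorems of Menger and Halin, see \cite[Chapter 8]{Di}, so
is every graph without a subdivision of the hexagonal half-grid, and hence
every graph of finite tree-width.

\begin{theorem}\label{t:thin}
A thin graph $G$ is $L$-complete if and only if
$\eta(\Ac_{G'})\in\{0,\infty\}$ for every graph $G'$ dominated by $G$.
\end{theorem}

For graphs that are not thin, we have not been able to decide whether
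$G^{(20)}$ can be replaced by $G$ in Theorem \ref{t:main}. There is no such gap
for the question of whether all indices vanish. Sufficient conditions in terms
of cut-off functions are classical, see \cite{GS,AT}, and we obtain a converse.

\begin{proposition}\label{p:cutoff}
For a locally finite weighted graph $G$, the following are equivalent.
\begin{enumerate}
\item There are finitely supported $\varphi_n:V\to[0,1]$ with $\varphi_n\to1$
 pointwise and $\sup_nL(\varphi_n)<\infty$.
\item Every block Schr\"odinger operator on $G$ is self-adjoint.
\item $\eta(\Ac_{G'})=0$ for every graph $G'$ dominated by $G$.
\end{enumerate}
\end{proposition}

On a tree one can keep the weights fixed. This gives the exact replacement for
the boundedness hypothesis of \cite{GS}.

\begin{theorem}\label{t:tree}
Let $G$ be a rooted tree with arbitrary weights. Let $N\in\N\cup\{\infty\}$ be
the number of rays $(v_n)$ that start at the root and satisfy
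$\sum_n1/E(v_n,v_{n+1})<\infty$. Then
\[
 \{\eta(\Ac_G+\Vc)\mid\Vc:V\to\R\}\cap\N=\{n\in\N\mid n\le N\}.
\]
Moreover, \eqref{e:alt}, $L$-completeness and the condition $N=0$ are
equivalent.
\end{theorem}

Completeness can be checked on graphs that are far from trees. A \emph{partial
cube} is a connected graph that embeds isometrically, for the combinatorial
distance, in a hypercube of possibly infinite dimension. Examples are the
median graphs, that is, the $1$-skeleta of CAT(0) cube complexes.

\begin{proposition}\label{p:classes}
The following graphs are $L$-complete, and therefore satisfy \eqref{e:alt}:
\begin{enumerate}
\item partial cubes with bounded weights;
\item Cartesian products of two $L$-complete graphs;
\item graphs with bounded weights that, for some $t$, contain no subgraph
 $K_{2,t}$ and no subdivision of $K_t$.
\end{enumerate}
\end{proposition}

The last point rests on a decomposition from \cite{OOW}. It covers the planar
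graphs in which the number of common neighbors of two vertices is bounded.
Planarity alone is not enough, even for the original conjecture of \cite{GS}.

\begin{proposition}\label{p:planar}
For each $n\ge1$ there is a connected simple graph $G$ with $\eta(\Ac_G)=n$
that is planar, bipartite and of tree-width two.
\end{proposition}

The paper is organized as follows. In Section \ref{s:general}, we describe
incompleteness by points at infinity, show that a finite positive index
produces such a point, and transport mass towards it. In Section
\ref{s:finite}, we turn this transport into operators and prove Theorems
\ref{t:main} and \ref{t:thin} and Proposition \ref{p:cutoff}. Section
\ref{s:tree} treats trees, and Section \ref{s:examples} proves Propositions
\ref{p:classes} and \ref{p:planar}. Appendix \ref{s:app} collects stability
properties of the indices.

\medskip
\noindent\textbf{Notation:} We have $0\in\N$, and $\bone_A$ is the indicator
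function of $A$. The set of finitely supported probability measures on
$C\subseteq V$ is $\Pc(C)$, and $\mu(\varphi):=\sum_x\mu(x)\varphi(x)$. The
graph induced on $U\subseteq V$ is $G[U]$. For $\rho:V\to[0,\infty)$ and
$A\subseteq V$, we use the \emph{capacities}
\[
 c_\rho(x,y):=E(x,y)\sqrt{\rho(x)\rho(y)},\qquad
 c_\rho(A):=\sum_{x\in A,\,y\notin A}c_\rho(x,y).
\]
Scalar products are antilinear in the first variable.

\section{General results}\label{s:general}
We shall use the minimax theorem in the following form \cite{Fan}. Let $X$ be a
compact convex subset of a Hausdorff topological vector space, and let $Y$ be
convex. If $F:X\times Y\to\R$ is concave and continuous in the first variable
and convex in the second, then $\sup_X\inf_YF=\inf_Y\sup_XF$.

\subsection{Points at infinity}
Let $\Lip(G)$ be the space of bounded $\varphi:V\to\R$ with
$L(\varphi)<\infty$. Comparing matrix entries gives
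\[
 L(\varphi\psi)\le\norm\varphi_\infty L(\psi)+\norm\psi_\infty L(\varphi),
 \qquad L(u\circ\varphi)\le\ell\,L(\varphi)
\]
if $u$ is $\ell$-Lipschitz on the range of $\varphi$. So $\Lip(G)$ is a real
unital algebra, in which every function with positive infimum is invertible.
Let $\chi:\Lip(G)\to\C$ be a \emph{character}, that is, a unital homomorphism
of real algebras. If $\chi(\varphi)=a+\rmi b$, then $\chi$ annihilates
$(\varphi-a)^2+b^2$, which must have infimum zero. Hence $\chi(\varphi)$ is
real and lies in the closure of $\varphi(V)$.

We give $\Bc$ the topology of pointwise convergence. Since $L$ is a lower
semicontinuous seminorm, $\Bc$ is convex, compact and metrizable.

\begin{definition}
A \emph{point at infinity} is a character $\chi$ of $\Lip(G)$ that is
continuous on $\Bc$ and vanishes on finitely supported functions. A
\emph{neighborhood} of $\chi$ is a set $C\subseteq V$ such that only finitely
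many edges leave $C$ and $\chi(\bone_C)=1$.
\end{definition}

This is modeled on the description of a complete metric space by the normal
characters of its Lipschitz algebra \cite{We}. Cofinite sets are neighborhoods.
Given $\chi$, we measure the distance from $\mu\in\Pc(V)$ to $\chi$ by
\[
 e(\mu):=\sup_{\varphi\in\Bc}\mu\bigl(|\varphi-\chi(\varphi)|\bigr).
\]

\begin{lemma}\label{l:point}
If $C$ is a neighborhood of a point at infinity, then
$\inf_{\mu\in\Pc(C)}e(\mu)=0$. Moreover, $G$ is $L$-complete if and only if it
has no point at infinity.
\end{lemma}
\begin{proof}
For $\varphi\in\Bc$, the function
$\bone_C(\varphi-\chi(\varphi))+\bone_{V\setminus C}$ is annihilated by $\chi$,
so its infimum is not positive. Thus $\inf_C\varphi\le\chi(\varphi)$. Apply the
minimax theorem to $\mu(\varphi)-\chi(\varphi)$ on $\Bc\times\Pc(C)$. For each
$\delta>0$, it gives $\mu\in\Pc(C)$ with $\mu(\psi)\le\chi(\psi)+\delta$ for
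all $\psi\in\Bc$. If $\varphi\in\Bc$, then $\psi:=|\varphi-\chi(\varphi)|/2$
belongs to $\Bc$, and $\chi(\psi)^2=\chi(\psi^2)=0$. Therefore
$e(\mu)\le2\delta$.

Since $\dd(\mu,\nu)\le e(\mu)+e(\nu)$, taking for $C$ the complements of larger
and larger finite sets yields \eqref{e:cauchy}. Conversely, assume
\eqref{e:cauchy}. Then $\chi(\varphi):=\lim_n\mu_n(\varphi)$ exists uniformly
on $\Bc$. It defines a unital linear form on $\Lip(G)$, continuous on $\Bc$ and
zero on finitely supported functions. It is multiplicative because
$|\mu_n(\varphi\psi)-\mu_n(\varphi)\mu_n(\psi)|\le\dd(\mu_n,\mu_n)$ for
$\varphi,\psi\in\Bc$.
\end{proof}

\subsection{The possible indices}\label{s:possible}
Let $H$ be a block Schr\"odinger operator on $G$. The domain $\Dc(H^*)$
consists of the square summable vectors whose image under the matrix is square
summable. It is a Hilbert space for the graph norm. The closed subspace
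$\Dc(H)$ has codimension $\eta_+(H)+\eta_-(H)$.

\begin{lemma}\label{l:mult}
Multiplication by $\varphi\in\Lip(G)$ is bounded on $\Dc(H^*)$ and preserves
$\Dc(H)$. If $\varphi_n\to\varphi$ pointwise and
$\sup_n(\norm{\varphi_n}_\infty+L(\varphi_n))<\infty$, then
$\varphi_nf\to\varphi f$ weakly in $\Dc(H^*)$, for all $f\in\Dc(H^*)$.
\end{lemma}
\begin{proof}
The commutator has blocks $H(x,y)(\varphi(y)-\varphi(x))$, so its norm is at
most $cL(\varphi)$. Hence $\varphi f\in\Dc(H^*)$ and
$\norm{H^*\varphi f}\le\norm\varphi_\infty\norm{H^*f}+cL(\varphi)\norm f$.
Multiplication preserves the finitely supported vectors, and so their closure
$\Dc(H)$. Finally, $(\varphi_nf)$ is bounded in $\Dc(H^*)$, and its pointwise
limit is its only possible weak cluster point.
\end{proof}

\begin{proposition}\label{p:suff}
If $0<\eta_+(H)+\eta_-(H)<\infty$, then $G$ has a point at infinity.
\end{proposition}
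\begin{proof}
By Lemma \ref{l:mult}, $\Lip(G)$ acts by commuting operators on
$\Dc(H^*)/\Dc(H)$. This is a nonzero complex space of finite dimension, so
there is a common eigenvector $[f]$. The relation
$[\varphi f]=\chi(\varphi)[f]$ defines a character. If $\varphi$ has finite
support, then $\varphi f\in\Dc(H)$ and $\chi(\varphi)=0$. Weak convergence in
$\Dc(H^*)$ implies convergence in the quotient. So $\chi$ is continuous on
$\Bc$ by Lemma \ref{l:mult}.
\end{proof}

\subsection{Transport near a point at infinity}
Two measures close to $\chi$ can be joined by a flow of small cost. Here the
cost is the sum of a function $\rho$ whose capacities carry the flow.

\begin{lemma}\label{l:transport}
Let $C$ be a neighborhood of a point at infinity, let $\varepsilon>0$, and set
$\delta(C,\varepsilon):=\varepsilon/(4+4L(\bone_C))$. Take $S\subseteq V$ and
$\mu,\nu\in\Pc(C)$ with $e(\mu),e(\nu)\le\delta(C,\varepsilon)$. Then there is
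$\rho\ge0$, with finite support in $C$ and $\sum\rho\le\varepsilon$, such that
\begin{equation}\label{e:cut}
 \mu(S\cap A)-\mu(S)\nu(A)\le c_\rho(A)+\varepsilon
 \quad\text{for all }A\subseteq V.
\end{equation}
Moreover, there is a finitely supported measure on simple paths, of mass at
least $\mu(S)-\varepsilon$, with these properties. The distribution of the
initial points is at most $\bone_S\mu$, and that of the final points is at most
$\mu(S)\nu$. The paths that use an edge $\{x,y\}$, in either direction, have
mass at most $c_\rho(x,y)$.
\end{lemma}
\begin{proof}
Write $\delta:=\delta(C,\varepsilon)$ and
$\sigma(\varphi):=\mu(\bone_S\varphi)-\mu(S)\nu(\varphi)$. Since $\sigma$
vanishes on constants, $\sigma\le2\delta$ on $\Bc$. Let $L_C$ be the seminorm
of $G[C]$. For $\varphi:V\to[0,1]$ we have
$L(\bone_C\varphi)\le L(\bone_C)+L_C(\varphi)$, and therefore
\[
 \sigma(\varphi)=\sigma(\bone_C\varphi)
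 \le2\delta\bigl(1+L(\bone_C)+L_C(\varphi)\bigr)
 \le\frac\varepsilon2+\frac\varepsilon2L_C(\varphi).
\]
For $\varphi\in[0,1]^V$, and for $\rho\ge0$ finitely supported in $C$ with
$\sum\rho\le\varepsilon$, consider
\[
 F(\varphi,\rho):=\sigma(\varphi)
 -\frac12\sum_{x,y}c_\rho(x,y)|\varphi(x)-\varphi(y)|.
\]
It is concave and continuous in $\varphi$. It is convex in $\rho$, because the
geometric mean is concave. We have
$\inf_\rho F=\sigma(\varphi)-\varepsilon L_C(\varphi)/2\le\varepsilon/2$. By
the minimax theorem, some $\rho$ satisfies $F(\cdot,\rho)\le\varepsilon$.
Taking $\varphi=\bone_A$ gives \eqref{e:cut}.

Give the edges the capacities $c_\rho$. Join a source to each $x\in S$ with
capacity $\mu(x)$, and each $y$ to a sink with capacity $\mu(S)\nu(y)$. This
network is finite. By \eqref{e:cut}, the cut defined by $A$ has capacity
$\mu(S\setminus A)+\mu(S)\nu(A)+c_\rho(A)\ge\mu(S)-\varepsilon$. We conclude by
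the max-flow min-cut theorem and the decomposition of a flow into paths.
\end{proof}

\section{Operators with a finite index}\label{s:finite}
\subsection{A Markov chain with a single exit}
We construct a Markov chain that runs to the point at infinity and forgets
where it started. The relation between explosion and bounded solutions is
classical, see for instance \cite{Woj}. To force the loss of memory we
alternate bisections and flows, an idea taken from the cut-matching game of
\cite{KRV}. For $a=(x,i)\in V\times\N$, write $\bar a:=x$.

\begin{lemma}\label{l:chain}
Suppose that $G$ has a point at infinity. Then there are
$X\subseteq V\times\{0,\dots,4\}$, $J:X\times X\to[0,\infty)$ and
$\pi,m:X\to(0,\infty)$ such that:
\begin{enumerate}
\item[(a)] $J(a,b)+J(b,a)\le E(\bar a,\bar b)\sqrt{m(a)m(b)}$, and both
 $\sum_bJ(a,b)$ and $\sum_bJ(b,a)$ are at most $\pi(a)$;
\item[(b)] $X$ is an increasing union of finite sets $Z$ such that $J(a,b)=0$
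 whenever $a\notin Z$ and $b\in Z$;
\item[(c)] the solutions $h\in\ell^2(X,m)$ of
\begin{equation}\label{e:harm}
 \bigl(\pi(a)+m(a)\bigr)h(a)=\sum_bJ(a,b)h(b),\qquad a\in X,
\end{equation}
 form a space of dimension one.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: the flow.} Set $\varepsilon_n:=2^{-n}$ and $C_0:=V$. By Lemma
\ref{l:point}, pick $\mu_0\in\Pc(V)$ with
$e(\mu_0)\le\delta(C_0,\varepsilon_0)$. At stage $n\ge0$, the objects $C_n$,
$\mu_0,\dots,\mu_n$ and $\rho_0,\dots,\rho_{n-1}$ are known. Let
$C_{n+1}\subseteq C_n$ be the complement of the union of the supports of these
$\mu_j$ and $\rho_j$. Pick $\mu_{n+1}\in\Pc(C_{n+1})$ with
\[
 e(\mu_{n+1})\le\min\{\delta(C_n,\varepsilon_n),
 \delta(C_{n+1},\varepsilon_{n+1})\}.
\]
Split $\supp\mu_n$ into two sets $S_n^1$ and $S_n^2$, by a rule given in
Step~3. For $i=1,2$, apply Lemma \ref{l:transport} to
$(C_n,\varepsilon_n,S_n^i,\mu_n,\mu_{n+1})$. We get a function $\rho_n^i$ and a
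family of paths, said to be of \emph{class} $i$. Set
$\rho_n:=\rho_n^1+\rho_n^2$. This ends stage $n$.

The measures $\mu_n$ have disjoint supports. So each path of stage $n$ has at
least one edge, and lies in $\supp\rho_n$. By construction, $\rho_n$ and
$\rho_{n'}$ have disjoint supports if $|n-n'|\ge2$.

We lift the paths of stage $n$ and class $i$ to $V\times\{0,\dots,4\}$. The
endpoints get the second coordinate $0$. The inner vertices get $i$ if $n$ is
even, and $i+2$ if $n$ is odd. Let $X_n:=\supp\mu_n\times\{0\}$, which we
identify with $\supp\mu_n$. Let $Y_n$ be the set of lifted inner vertices of
stage $n$. All the sets $X_n$ and $Y_n$ are finite and pairwise disjoint, and
we call their union $X$. Each lifted inner vertex, and each lifted edge,
belongs to only one stage and one class.

Let $J(a,b)$ be the mass of the lifted paths that step from $a$ to $b$. With
$\rho_{-1}:=0$, set
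\begin{align*}
 \pi(a)&:=\mu_n(a),& m_0(a)&:=\rho_{n-1}(\bar a)+\rho_n(\bar a)
   &&\text{for }a\in X_n,\\
 \pi(a)&:=\textstyle\sum_bJ(a,b)=\sum_bJ(b,a),& m_0(a)&:=\rho_n(\bar a)
   &&\text{for }a\in Y_n.
\end{align*}
Then (a) holds for every $m\ge m_0$, and (b) holds with the sets
$X_0\cup Y_0\cup\dots\cup Y_{n-1}\cup X_n$. Since
$\sum\rho_n\le2\varepsilon_n$, the sum of $m_0$ over $X_n\cup Y_n$ is at most
$10\varepsilon_n$.

\emph{Step 2: the chain.} Consider the chain that jumps from $a$ to $b$ with
probability $J(a,b)/(\pi(a)+m_0(a))$ and dies otherwise. As $m_0>0$ on $Y_n$,
it almost surely does not stay in $Y_n$ forever. For $a\in X_n$ and
$b\in X_{n+1}$, let $P_n(a,b)$ be the probability that the chain started at $a$
enters $X_{n+1}$ at $b$. Set $\Pi_n(a,b):=\mu_n(a)P_n(a,b)$. These numbers are
known at the end of stage $n$.

Start the chain with law $\mu_n$ and stop it on $X_{n+1}$. The expected number
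of visits to $a\in X_n\cup Y_n$ up to time $T$ is at most $\pi(a)$. This is
clear on $X_n$, which is visited only at time zero. On $Y_n$ it follows by
induction on $T$ from $\sum_bJ(b,a)=\pi(a)$. So the expected number of jumps
from $a$ to $b$ is at most $J(a,b)$. A chain started in $S_n^i$ only uses edges
of class $i$, whence
\begin{equation}\label{e:marg}
 \sum_{a\in S_n^i}\Pi_n(a,b)\le\mu_n(S_n^i)\,\mu_{n+1}(b),\qquad i=1,2.
\end{equation}
The bound on the visits also controls the probability of dying:
\begin{equation}\label{e:death}
 1-\sum_{a,b}\Pi_n(a,b)
 \le\sum_{a\in X_n\cup Y_n}\Bigl(m_0(a)+\pi(a)-\sum_bJ(a,b)\Bigr)
 \le12\varepsilon_n.
\end{equation}
For $a\in X_k$, let $u(a):=\lim_n(P_k\cdots P_{n-1}1)(a)\in[0,1]$ be the
survival probability. If the chain starts with law $\mu_k$, its distribution on
each later $X_n$ is at most $\mu_n$, by \eqref{e:marg}. So \eqref{e:death}
gives $\mu_k(u)\ge1-24\varepsilon_k$. In particular $u\ne0$.

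\emph{Step 3: loss of memory.} For $a\in X_k$, define functions $g_n^a$ on
$X_n$, $n\ge k$, by $g_k^a:=\bone_{\{a\}}$ and
\[
 \mu_{n+1}(b)\,g_{n+1}^a(b):=\sum_{a'\in X_n}g_n^a(a')\,\Pi_n(a',b).
\]
By \eqref{e:marg} we have $0\le g_n^a\le1$. For any function $f$ on $X_n$,
\begin{equation}\label{e:dual}
 \mu_n(g_n^af)=\mu_k(a)\,(P_k\cdots P_{n-1}f)(a).
\end{equation}
In particular $\mu_n(g_n^a)\to\mu_k(a)u(a)$.

We now give the splitting rule. List the points of $X_0,X_1,\dots$, in this
order, as $a_0,a_1,\dots$ Fix in advance a sequence $j(n)\le n$ that takes each
value in $\N$ infinitely often. At stage $n$, the point $a=a_{j(n)}$ and the
function $g_n^a$ are already known. We take
$S_n^1:=\{g_n^a>\mu_n(g_n^a)\}$. We claim that then
\begin{equation}\label{e:var}
 \Var_{\mu_n}(g_n^a)\to0\quad\text{for every }a\in\textstyle\bigcup_kX_k.
\end{equation}

On $S_n^i\times X_{n+1}$, the marginals of $\Pi_n$ are bounded by
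$\bone_{S_n^i}\mu_n$ and $\mu_n(S_n^i)\mu_{n+1}$, which have the same mass. If
the two deficits are not zero, add their product, divided by their common mass.
Doing so for $i=1,2$ gives a coupling $\tilde\Pi_n\ge\Pi_n$ of $\mu_n$ and
$\mu_{n+1}$. If $(\alpha,\beta)$ has law $\tilde\Pi_n$, the event
$\{\alpha\in S_n^1\}$ is independent of $\beta$. So
$w:=\bone_{S_n^1}-\mu_n(S_n^1)$ satisfies $\mathbb E[w(\alpha)\mid\beta]=0$.
With $t_n:=\mu_n(g_n^aw)$, we obtain
\[
 0\le g_{n+1}^a(\beta)\le\mathbb E[g_n^a(\alpha)\mid\beta]
 =\mathbb E[(g_n^a-t_nw)(\alpha)\mid\beta].
\]
Jensen's inequality and $|w|\le1$ give
\[
 \mu_{n+1}\bigl((g_{n+1}^a)^2\bigr)\le\mu_n\bigl((g_n^a-t_nw)^2\bigr)
 \le\mu_n\bigl((g_n^a)^2\bigr)-t_n^2.
\]
Hence the second moments converge, and $t_n\to0$. The means converge too, so
the variances have a limit. For the infinitely many $n$ with $a_{j(n)}=a$, the
splitting rule gives
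\[
 2t_n=\mu_n\bigl(|g_n^a-\mu_n(g_n^a)|\bigr)\ge\Var_{\mu_n}(g_n^a).
\]
This proves \eqref{e:var}.

\emph{Step 4: the measure $m$.} By \eqref{e:var}, choose $n_0<n_1<\cdots$ such
that $\Var_{\mu_{n_l}}(g^{a_i}_{n_l})\le4^{-l}$ for all $i\le l$. Put
$\tau_{n_l}:=2^{-l}$, and $\tau_n:=2^{-n}$ for the other $n$. Define
\[
 m:=m_0+\tau_n(\pi+m_0)\text{ on }X_n,\qquad m:=m_0\text{ on }Y_n.
\]
Then $m$ is positive and summable. The numbers
$\lambda_n:=\prod_{j<n}(1+\tau_j)\ge1$ are bounded.

On $Y_n$, equation \eqref{e:harm} says that $h$ is harmonic for the killed
chain. It determines $h$ on $Y_n$ from the values on $X_{n+1}$, without
increasing the supremum norm. On $X_n$ we have $\pi+m=(1+\tau_n)(\pi+m_0)$.
Hence the solutions of \eqref{e:harm} correspond bijectively, through
$h_n:=\lambda_n^{-1}h|_{X_n}$, to the sequences with $h_n=P_nh_{n+1}$ for all
$n$. The choice $h_n=u|_{X_n}$ gives a nonzero bounded solution, which lies in
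$\ell^2(X,m)$.

Conversely, let $h$ be a solution of norm at most one in $\ell^2(X,m)$. Then
$\tau_n\mu_n(|h_n|^2)\le1$. Fix $a\in X_k$ and take $n=n_l$ with $l$ large. By
\eqref{e:dual} and the Cauchy--Schwarz inequality,
\[
 \bigl|\mu_k(a)h_k(a)-\mu_n(g_n^a)\mu_n(h_n)\bigr|^2
 \le\Var_{\mu_n}(g_n^a)/\tau_n\le2^{-l}.
\]
Choosing $a$ with $u(a)>0$ shows that $\mu_{n_l}(h_{n_l})$ has a limit $z$.
Then $h_k(a)=z\,u(a)$ for all $k$ and all $a\in X_k$. This proves (c).
\end{proof}

\subsection{From the chain to a Schr\"odinger operator}
The generator of the chain is not symmetric. With four copies of each state, it
can be placed inside a symmetric matrix with nonnegative off-diagonal entries.

\begin{proof}[Proof of Theorem \ref{t:main}]
Proposition \ref{p:suff} and Lemma \ref{l:point} show that (1) implies (2). A
Schr\"odinger operator on a graph dominated by $G^{(k)}$ is a block
Schr\"odinger operator on $G$, with $c=k$. So (2) implies (3), and (3) implies
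(4).

Suppose that (1) fails, and take $X,J,\pi,m$ from Lemma \ref{l:chain}. Set
\[
 Q(a,b):=\frac{J(a,b)}{\sqrt{m(a)m(b)}},\qquad
 p(a):=1+\frac{\pi(a)}{m(a)}.
\]
By (a) and the Cauchy--Schwarz inequality,
$|\langle f,Qg\rangle|\le\norm{(p-1)^{1/2}f}\,\norm{(p-1)^{1/2}g}$ for
$f,g\in\Cc_c(X)$. Therefore
\begin{equation}\label{e:accr}
 \re\langle f,(p-Q)f\rangle\ge\norm f^2,\qquad \norm{p^{-1}Qp^{-1}}\le1,
\end{equation}
and the same holds for the transpose $Q^T$.

On $\Sigma:=\{-1,1\}^2$, define the matrix $M$ and the function $\zeta$ by
\[
 M\bigl((s,t),(s',t')\bigr):=\frac{1+st'}2\in\{0,1\},\qquad\zeta(s,t):=st.
\]
Let $H$ be the closure in $\ell^2(X\times\Sigma)$ of
\[
 Q\otimes M+Q^T\otimes M^T-2p\otimes\zeta.
\]
The last term is a potential. The sum of the first two is symmetric. Its entry
between $(a,\sigma)$ and $(b,\sigma')$ lies between $0$ and
$Q(a,b)+Q(b,a)\le E(\bar a,\bar b)$. Thus $H=\Ac_{G'}+\Vc$, where $G'$ is
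dominated by $G^{(20)}$.

Write a function on $X\times\Sigma$ as $F=f_0+sf_1+tf_2+stf_3$, with
$f_j:X\to\C$. This decomposition is orthogonal. We have
\begin{gather*}
 MF=2f_0+2sf_2,\qquad M^TF=2f_0+2tf_1,\\
 \zeta F=f_3+sf_2+tf_1+stf_0.
\end{gather*}
So the components of $\frac12HF$ are
\begin{equation}\label{e:comp}
\begin{aligned}
 g_0&=(Q+Q^T)f_0-pf_3,&\qquad g_1&=(Q-p)f_2,\\
 g_2&=(Q^T-p)f_1,& g_3&=-pf_0.
\end{aligned}
\end{equation}
Let $F$ have finite support. Then \eqref{e:accr} gives
$\norm{f_2}\le\norm{g_1}$ and $\norm{f_1}\le\norm{g_2}$. Moreover,
$f_0=-p^{-1}g_3$ and $f_3=-p^{-1}g_0-p^{-1}(Q+Q^T)p^{-1}g_3$. Hence
$\norm{HF}\ge c_0\norm F$ for some $c_0>0$. It follows that
$\eta(H)=\dim\ker H^*$, see (A2) in the appendix.

By \eqref{e:comp}, a square summable $F$ lies in $\ker H^*$ if and only if
$f_0=f_3=0$, $(p-Q^T)f_1=0$ and $(p-Q)f_2=0$. For a set $Z$ as in (b), the
equation for $f_1$ implies that $(p-Q^T)(\bone_Zf_1)$ vanishes on $Z$. Then
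$\bone_Zf_1=0$ by \eqref{e:accr}, and so $f_1=0$. With $f_2=\sqrt m\,h$, the
equation for $f_2$ is \eqref{e:harm}. By (c) we get $\eta(H)=1$, so (4) fails.
\end{proof}

\subsection{Adjacency matrices and thin graphs}
Without copies of the vertices, a flow has to be the current of a scalar wave
function. This requires compatible phases. The next proof finds them, at the
price of a constant factor in the value of the flow.

\begin{lemma}\label{l:phase}
Let $O\subseteq V$ be finite and let $\rho:V\to[0,\infty)$ be summable. Suppose
that $c_\rho(A)\ge\kappa>0$ for all finite $A\supseteq O$. Then there is a
graph $G'$ dominated by $G$, with vertex set $\supp\rho$, such that
$\eta(\Ac_{G'})>0$.
\end{lemma}
\begin{proof}
Given $\theta:V\to\Z$, call the ordered pair $(x,y)$ \emph{active} if
$\theta(y)-\theta(x)\equiv1$ modulo $4$. Let $c^\theta(A)$ be the sum of
$c_\rho(x,y)$ over the active pairs with $x\in A$ and $y\notin A$. Fix a finite
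set $B\supseteq O$. We claim that some $\theta$ satisfies
\begin{equation}\label{e:active}
 c^\theta(A)\ge\kappa/5\quad\text{whenever }O\subseteq A\subseteq B.
\end{equation}
Suppose not. Starting from $\theta_0:=0$, choose $O\subseteq A_n\subseteq B$
with $c^{\theta_n}(A_n)<\kappa/5$, and set
$\theta_{n+1}:=\theta_n-\bone_{A_n}$. The integer $\theta_n(y)-\theta_n(x)$
changes by at most one at each step. It increases exactly when $x\in A_n$ and
$y\notin A_n$. To reach a value $d>0$, it must increase from each of the values
$0,\dots,d-1$. So the pair $(x,y)$ contributes to $c^{\theta_n}(A_n)$ for at
least $\frac14(\theta_T(y)-\theta_T(x))_+-1$ indices $n<T$. With
$b:=\sum_{x\in B}\sum_yc_\rho(x,y)<\infty$, we obtain
\begin{align*}
 \frac{T\kappa}5
 &\ge\frac14\sum_{x\in B}\sum_yc_\rho(x,y)
   \bigl(\theta_T(y)-\theta_T(x)\bigr)_+-b\\
 &=\frac14\sum_{j=1}^Tc_\rho(\{\theta_T\le-j\})-b\ \ge\ \frac{T\kappa}4-b,
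\end{align*}
because $\theta_T=-T$ on $O$ and $\theta_T=0$ outside $B$. This is false for
large $T$, and the claim follows.

Write $\dv J(x):=\sum_y(J(x,y)-J(y,x))$. By \eqref{e:active} and the max-flow
min-cut theorem, there is $J$, supported on active pairs, with
\[
 0\le J\le c_\rho,\qquad\dv J=0\text{ on }B\setminus O,\qquad
 \sum_{x\in O}\dv J(x)=\kappa/5.
\]
Let $B$ increase to $V$, and extract a subsequence along which $J$ and $\theta$
modulo $4$ converge pointwise. By local finiteness, the limits have the same
properties with $B=V$.

On $\supp\rho$, set $E'(x,y):=(J(x,y)+J(y,x))/\sqrt{\rho(x)\rho(y)}$. At most
one of $(x,y)$ and $(y,x)$ is active, so $E'\le E$. The function
$f:=\rmi^\theta\sqrt\rho$ is square summable, and
\[
 \overline{f(x)}\sum_yE'(x,y)f(y)=\rmi\dv J(x).
\]
The right-hand side has finite support, so $f\in\Dc(\Ac_{G'}^*)$. As
$\langle f,\Ac_{G'}^*f\rangle=\rmi\kappa/5$ is not real, $\Ac_{G'}$ is not
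self-adjoint.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:cutoff}]
Assume (1) and let $f\in\Dc(H^*)$. By Lemma \ref{l:mult}, $f$ is a weak limit
of the vectors $\varphi_nf\in\Dc(H)$. A closed subspace is weakly closed, so
(2) holds. Clearly (2) implies (3).

Suppose that (1) fails. Then there are a finite set $O$ and $\kappa>0$ such
that $L(\varphi)\ge4\kappa$ for all finitely supported $\varphi$ with
$\bone_O\le\varphi\le1$. Apply the minimax theorem to
$\frac12\sum_{x,y}c_\rho(x,y)|\varphi(x)-\varphi(y)|$. This time the compact
set is $\{\rho\ge0\mid\sum\rho\le1\}$, with pointwise convergence. We obtain
$\rho$ with $c_\rho(A)\ge\kappa$ for all finite $A\supseteq O$. By Lemma
\ref{l:phase}, (3) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:thin}]
One implication is contained in Theorem \ref{t:main}. For the other, let $\chi$
be a point at infinity of the thin graph $G$. Let $K_n$ be finite sets that
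increase to $V$. For fixed $n$, the seminorm $L$ is bounded on the indicators
of unions of components of $G[V\setminus K_n]$. By continuity, $\chi$ is
countably additive on these sets, with values in $\{0,1\}$. So exactly one
component $D_n$ is a neighborhood of $\chi$. By multiplicativity,
$D_{n+1}\subseteq D_n$.

Set $\varepsilon_n:=2^{-n-2}$. By Lemma \ref{l:point}, choose
$\mu_n\in\Pc(D_n)$ with $e(\mu_n)\le\delta(D_j,\varepsilon_j)$ for all
$j\le n$. Lemma \ref{l:transport}, applied to
$(D_n,\varepsilon_n,V,\mu_n,\mu_{n+1})$, gives $\rho_n$. The function
$\rho:=\sum_n\rho_n$ is summable, and $\sum_nc_{\rho_n}\le c_\rho$ by the
Cauchy--Schwarz inequality. For finite $A\supseteq\supp\mu_0$, \eqref{e:cut}
yields
\[
 1=\sum_n\bigl(\mu_n(A)-\mu_{n+1}(A)\bigr)\le c_\rho(A)+\tfrac12.
\]
Lemma \ref{l:phase} provides $G'=(E',U)$ with $U=\supp\rho$ and
$\eta(\Ac_{G'})>0$. Note that $U\setminus D_n$ is finite for every $n$.

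It remains to bound the index. Pick $x_n\in D_n$, join $x_n$ to $x_{n+1}$
inside $D_n$, and erase the loops. This gives a ray with a tail in each $D_n$.
Let $k$ be the integer attached to it by thinness. Suppose that
$\ker(\Ac_{G'}^*-\rmi)$ has a subspace $\mathcal W$ of dimension $k+1$. Choose
a finite set $K\subseteq U$ such that restriction to $K$ is injective on
$\mathcal W$. Take $C\subseteq V\setminus K$ as in the definition of thinness.
Finitely many edges leave $C$, so for large $n$ none of them touches $D_n$. As
$D_n$ is connected and meets $C$, it then lies in $C$. Hence $B:=U\setminus C$
is finite, and it contains $K$. Some nonzero $f\in\mathcal W$ vanishes at all
the neighbors of $C$ in $B$, as there are at most $k$ of them. Then
\[
 \sum_{x\in B}|f(x)|^2
 =\im\sum_{x\in B}\sum_{y\in U\cap C}E'(x,y)\overline{f(x)}f(y)=0.
\]
This contradicts the choice of $K$. Therefore $1\le\eta(\Ac_{G'})\le k$.
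\end{proof}

\section{The case of a tree}\label{s:tree}
We begin with the converse of Carleman's test on a single ray.

\begin{lemma}\label{l:ray}
Let $G$ be the ray $\N$, with weights $b_n:=E(n,n+1)$ such that
$\sum_n1/b_n<\infty$. Then $\eta(\Ac_G+\Vc)=1$ for some potential $\Vc$.
\end{lemma}
\begin{proof}
Set $r_n:=(1/b_{n-1}+1/b_n)^{1/2}$, where $1/b_{-1}:=0$. As
$b_nr_nr_{n+1}\ge1$, there are real numbers $\theta_n$ with
$b_nr_nr_{n+1}\sin(\theta_{n+1}-\theta_n)=1$. The function
$f(n):=r_ne^{\rmi\theta_n}$ is square summable. Apply the matrix $\Ac_G$ to it
pointwise. Then $\im(\overline f\Ac_Gf)=\bone_{\{0\}}$. For
$\Vc:=-\re(\Ac_Gf/f)$, we get $\overline f\,(\Ac_G+\Vc)f=\rmi\bone_{\{0\}}$. So
$f$ lies in the domain of the adjoint, and the adjoint is not symmetric. The
index of a Jacobi matrix is at most one.
\end{proof}

The upper bound below combines the reduction to a ray from \cite{GS} with the
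Green formula argument used for one-ended trees, cf.\ \cite{Sz}.

\begin{proof}[Proof of Theorem \ref{t:tree}]
Let $n\le N$ be finite. Take $n$ of the rays counted by $N$. Remove initial
segments so that the tails are disjoint and pairwise nonadjacent, and let $U$
be the union of the tails. Lemma \ref{l:ray} gives a potential on $G[U]$ with
index $n$. Proposition \ref{p:extend} extends it to $G$ with the same index.

Conversely, suppose that $H:=\Ac_G+\Vc$ has a finite index. Write
$H_U:=\Ac_{G[U]}+\Vc|_U$. Let $T_x$ consist of $x$ and its descendants, and set
$\eta_x:=\eta(H_{T_x})$. Deleting finitely many edges is a bounded
perturbation. So $\eta_x$ is the sum of the $\eta_y$ over the children $y$ of
$x$. The vertices with $\eta_x>0$ therefore form a finite union of rays from
the root. Along each of them $\eta_x$ is eventually constant, and these
constants add up to $\eta(H)$. It suffices to show that each such ray is
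counted by $N$ and that its constant is one.

Let $(v_n)$ be a tail on which $\eta_{v_n}$ is constant. Set
$b_n:=E(v_n,v_{n+1})$ and $U_n:=T_{v_0}\setminus T_{v_{n+1}}$. The sets $U_n$
increase to $T_{v_0}$, and $\eta(H_{U_n})=\eta_{v_0}-\eta_{v_{n+1}}=0$. Take
$f\in\ker(H_{T_{v_0}}^*-\rmi)$. Its restriction $f_n$ to $U_n$ satisfies
$H_{U_n}^*f_n=\rmi f_n-b_nf(v_{n+1})\bone_{\{v_n\}}$. As $H_{U_n}$ is
self-adjoint, $\langle f_n,H_{U_n}^*f_n\rangle$ is real. Hence
\begin{equation}\label{e:green}
 \norm{f_n}^2\le b_n|f(v_n)|\,|f(v_{n+1})|.
\end{equation}
For $f\ne0$, the left-hand side has a positive limit, so $\sum_n1/b_n<\infty$.
For large $n$, the map $f\mapsto f_n$ is injective on the kernel, which has
finite dimension. By \eqref{e:green}, so is $f\mapsto f(v_n)$. Thus
$\eta_{v_0}=1$.

This proves the formula, and the equivalence of \eqref{e:alt} with $N=0$. If
$N>0$, the Dirac masses along a ray counted by $N$ satisfy \eqref{e:cauchy}. If
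$N=0$, every graph dominated by $G$ is a disjoint union of trees with $N=0$, so
its index is $0$ or $\infty$. Then $G$ is $L$-complete by Theorem \ref{t:thin}.
\end{proof}

\section{Further classes of graphs}\label{s:examples}
\subsection{Some $L$-complete graphs}
In the Cartesian product of $G_1$ and $G_2$, an edge changes one coordinate and
has the weight of the corresponding edge of that factor.

\begin{proof}[Proof of Proposition \ref{p:classes}]
(1) Let $\xi_i:V\to\{0,1\}$, $i\in I$, be the coordinates of the embedding,
normalized to vanish at some vertex. Each vertex then has finitely many nonzero
coordinates. The edges along which $\xi_i$ changes are pairwise disjoint, so
$L(\xi_i)\le\sup E$. Suppose that $\chi$ is a point at infinity, and set
$\omega_i:=\chi(\xi_i)\in\{0,1\}$. Any sequence of coordinates with distinct
indices tends to zero pointwise. By continuity, only finitely many $\omega_i$
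are nonzero.

Let $v$ be a vertex at minimal Hamming distance from $\omega$. Let $I_v$ be the
finite set of directions of the edges at $v$. By minimality,
$\xi_i(v)=\omega_i$ for $i\in I_v$. So $\chi$ takes the value one on
$\prod_{i\in I_v}\bone_{\{\xi_i=\omega_i\}}$. This product is $\bone_{\{v\}}$,
because a geodesic from $v$ to $x\ne v$ starts in a direction $i$ with
$\xi_i(x)\ne\xi_i(v)$. But $\chi(\bone_{\{v\}})=0$, a contradiction.

(2) A function of the $j$-th coordinate has the same seminorm on the product as
on $G_j$. So a point at infinity $\chi$ of the product restricts to a character
$\chi_j$ of $\Lip(G_j)$ with the same continuity property. Since $G_j$ is
$L$-complete, $\chi_j(\bone_{\{x_j\}})=1$ for some vertex $x_j$. Then
$\chi(\bone_{\{(x_1,x_2)\}})=1$, a contradiction.

(3) By \cite[Section 3.2]{OOW}, the edges of a finite graph with no subgraph
$K_{2,t}$ split into a forest and a graph of degree at most $d$. Here $d$
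depends only on $t$ and on a bound for the average degree of the graphs of
which it contains a subdivision. By Mader's theorem, see \cite[Chapter 7]{Di},
excluding subdivisions of $K_t$ gives such a bound in terms of $t$. By
compactness, $G$ itself splits in this way.

Adding or deleting a graph of bounded degree and bounded weights changes
$L(\varphi)$ by at most a constant times $\norm\varphi_\infty$. It therefore
does not affect $L$-completeness. Delete the part of degree at most $d$, choose
one vertex in each component of the forest, and join these vertices by a path
of unit weights. We obtain a tree with bounded weights, which is $L$-complete
by Theorem \ref{t:tree}.
\end{proof}

\subsection{A planar graph of index one}
\begin{proof}[Proof of Proposition \ref{p:planar}]
Set $m_j:=2^{j^2}$ and take vertices $x_0,x_1,\dots$ For $j\ge1$, attach $m_j$
new vertices to $x_{j-1}$. Attach $m_j$ further new vertices to each of them,
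and join these last $m_j^2$ vertices to $x_j$. The resulting simple graph is
bipartite. It is a chain of series-parallel graphs, so it is planar and has
tree-width two. Its spheres around $x_0$ have sizes
$1,m_1,m_1^2,1,m_2,m_2^2,\dots$

Consider the functions that are supported on the two spheres between $x_{j-1}$
and $x_j$ and have sum zero on each. They form an invariant space of finite
dimension. These spaces span the orthogonal complement of the radial functions,
and they do not contribute to the index. In the basis of normalized indicators
of spheres, the radial part is the Jacobi matrix with zero diagonal and
off-diagonal entries
\[
 \sqrt{m_1},\ \sqrt{m_1},\ m_1,\ \sqrt{m_2},\ \sqrt{m_2},\ m_2,\ \dots
\]
Let $(\alpha_0,\beta_1,\gamma_1,\alpha_1,\beta_2,\dots)$ solve its recurrence
at energy zero, with no condition at the first site. For $j\ge1$ this means
\[
 \gamma_j=-\alpha_{j-1},\qquad\beta_j=-\sqrt{m_j}\,\alpha_j,\qquad
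 m_j\gamma_j+\sqrt{m_{j+1}}\,\beta_{j+1}=0.
\]
For $j\ge2$, it follows that
\[
 |\beta_{j+1}|=\frac{m_j}{\sqrt{m_{j+1}m_{j-1}}}\,|\beta_{j-1}|
 =\frac12|\beta_{j-1}|.
\]
Since $|\gamma_{j+1}|=|\alpha_j|\le|\beta_j|$, every solution is square
summable. So the Jacobi matrix is in the limit circle case and has index one,
see \cite[Chapter 16]{Sch}. To obtain the index $n$, take $n$ copies of the
graph and join their vertices $x_0$ by a path, as in \cite{GS2}.
\end{proof}

\appendix
\section{Stability of the deficiency indices}\label{s:app}
We use two standard facts about a closed, densely defined symmetric
operator~$H$.
\begin{enumerate}
\item[(A1)] Adding a bounded symmetric operator does not change $\eta_\pm(H)$,
 see \cite[Proposition A.1]{GS}.
\item[(A2)] If $\norm{Hf}\ge c_0\norm f$ on $\Dc(H)$ for some $c_0>0$, then
 $\eta_\pm(H)=\dim\ker H^*$. Indeed, the defect number is constant on each
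 component of the set of points of regular type, see \cite[Section 2.1]{Sch}.
\end{enumerate}
We also need to know that a large potential can remove any set of vertices.

\begin{proposition}\label{p:extend}
Let $G=(E,V)$ be a graph and $U\subseteq V$. Every potential $\Vc_U$ on $U$ has
an extension $\Vc$ to $V$ with $\eta(\Ac_G+\Vc)=\eta(\Ac_{G[U]}+\Vc_U)$.
\end{proposition}
\begin{proof}
On $W:=V\setminus U$, let $\Vc$ be a function $v\ge1$ so large that
\[
 \sum_{y\in W}\frac1{v(y)}\sum_{x\in V}E(x,y)^2\le\frac14.
\]
With respect to $\ell^2(U)\oplus\ell^2(W)$, write
\[
 H:=\Ac_G+\Vc=\begin{pmatrix}H_U&B\\B^T&v+A\end{pmatrix},\qquad
 \Lambda:=v^{-1}B^T,\qquad
 \Phi:=\begin{pmatrix}1&0\\-\Lambda&1\end{pmatrix}.
\]
The matrices $Bv^{-1/2}$ and $Av^{-1/2}$ have Hilbert--Schmidt norm at most
$1/2$. Hence $\Lambda$, $B\Lambda$ and $A\Lambda$ are bounded, and $v+A$ is
essentially self-adjoint on $\Cc_c(W)$ by the Kato--Rellich theorem. On
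$\Cc_c(V)$ we compute
\[
 \Phi^*H\Phi=\begin{pmatrix}
 H_U-B\Lambda+\Lambda^*A\Lambda&-(A\Lambda)^*\\-A\Lambda&v+A
 \end{pmatrix}.
\]
By (A1), its closure $\tilde H$ has index $\eta(H_U)$. Both $\Phi$ and
$\Phi^{-1}$ are bounded and preserve $\Cc_c(V)$. So $\Phi$ maps $\Dc(\tilde H)$
onto $\Dc(H)$, and $\Dc(\tilde H^*)$ onto $\Dc(H^*)$. Comparing codimensions
gives $\eta(H)=\eta(\tilde H)$.
\end{proof}

\end{document}
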